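\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{es}[teo]{Example}
\newtheorem{oss}[teo]{Remark}
\newtheorem{df}[teo]{Definition}
\newtheorem{con}[teo]{Condition}

\title{\textsc{Inscribed squares and non-separating continua}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a continuum which does not separate the plane can contain the four vertices of a square in every one of its plane embeddings. We give a topological criterion for this, satisfied for instance by a comb whose base extends past the limit tooth. In the other direction, every arc-like continuum and every dendrite has an embedding without squares. Together these results decide the square peg problem for several classes of continua.
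\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The square peg problem of Toeplitz asks whether every Jordan curve contains the four vertices of a square (see the survey \cite{Ma14}). Schnirelmann \cite{Sc44} answered it for sufficiently smooth curves. Greene and Lobb \cite{GL21} found rectangles of all shapes on smooth curves, and Asano and Ike \cite{AI24,AI26} found them on a class which includes rectifiable curves and quasicircles. For an arbitrary Jordan curve one knows that the shapes of the inscribed rectangles form a set of positive measure \cite{GL26}. The obstacle to prescribing the shape is that the squares on approximating curves may shrink to a point. This obstacle is absent from the periodic problems of Tao \cite{Ta17}, which concern several curves with no common point and have been solved by symplectic methods \cite{Hu24,NS26,Va26}.

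Morales-Fuentes and Villanueva-Segovia \cite{MV21,MV26} extended the problem to general continua. A continuum \emph{inscribes squares} if the image of each of its plane embeddings contains the vertices of a square, and similarly for rectangles. They asked which continua have these properties and what part local connectedness plays. When the shape of the rectangle is left free, they proved that the arc and the simple triod are the only locally connected exceptions, and that every continuum which separates the plane inscribes rectangles. For squares, the results recalled in \cite{MV26} restrict the embedding. In particular, as far as we know, it was open whether a continuum can inscribe squares without enclosing any region. We answer this question, and we show that for such continua it is the failure of local connectedness that produces squares. There are two main results.

The first is an existence theorem with no assumption on the embedding (Theorem \ref{th:exist}). A non-separating plane continuum contains a square as soon as it contains a triod and there are subcontinua which come arbitrarily close to the ends of two legs while avoiding one of these legs. For example, every homeomorphic copy of the comb
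\[
\bigl([-1,1]\times\{0\}\bigr)\cup\bigl(\{0,1,\tfrac12,\tfrac13,\dots\}\times[0,1]\bigr)
\]
in the plane contains the vertices of a square. The proof uses the familiar test map with its symmetry of order four \cite{Sc44,VZ11,Ma14}, and, as in the periodic problems, disjointness excludes degenerate squares. The new step is to place the approximating continuum first at one vertex and then at the next. The symmetry cancels all the uncontrolled contributions of small configurations, and an odd number remains.

The second result shows that wildness alone does not force a square. Every arc-like continuum, the pseudo-arc included, has a plane embedding which contains no square, and even no rectangle with side ratio below a prescribed bound (Theorem \ref{th:arclike}). Every dendrite has an embedding without squares (Theorem \ref{th:dendrite}). The two results meet in several natural classes, where they give necessary and sufficient conditions. They do not decide Toeplitz's problem itself, since a circle contains no triod.

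\

Section 1 collects the facts on continua and on the degree that we need. The existence theorem is proved in Section 2. In Section 3 we study some model configurations and construct the embeddings without squares. Section 4 contains the classifications.

\section{Continua and degree: a review}

This section fixes the terminology and records some classical results. Our reference for continua is \cite{Na92}.

\subsection{Notations}

We identify the plane with $\CC$. A \emph{square}, or a \emph{rectangle}, always means the set of the four distinct vertices. A \emph{continuum} is a non-empty compact connected metric space. For $A\subset\CC$ we write $A_\delta$ for the open $\delta$-neighborhood of $A$. It is path connected when $A$ is a continuum.

A compact set $Y\subset\CC$ is \emph{non-separating} if $\CC\setminus Y$ is connected. By Alexander duality this means $\check H^1(Y;\Z)=0$, so it does not depend on the embedding. Such a set has arbitrarily small open neighborhoods with simply connected components. Indeed, $Y$ is polynomially convex by Runge's theorem, and the components of a polynomial polyhedron are simply connected by the maximum principle.

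\begin{df}
A \emph{triod} $(A,B,C;p,q,r)$ consists of three continua $A,B,C$ with a common point, and of three points
\[
p\in A\setminus(B\cup C),\qquad q\in B\setminus(A\cup C),\qquad r\in C\setminus(A\cup B).
\]
\end{df}

The union $A\cup B\cup C$ is often called a weak triod. A continuous map is an \emph{$\varepsilon$-map} if all its fibers have diameter less than $\varepsilon$. A continuum is \emph{arc-like} if it has an $\varepsilon$-map to $[0,1]$ for every $\varepsilon>0$. A \emph{dendrite} is a locally connected continuum containing no simple closed curve. A \emph{dendroid} is an arcwise connected and hereditarily unicoherent continuum. Subcontinua of dendroids are dendroids, and the locally connected dendroids are the dendrites. We shall use the following results.

\begin{itemize}
\item[C1] (\cite[Chapter X]{Na92}) A dendrite $X$ contains finite trees $T_1\subset T_2\subset\cdots$ such that $T_1$ is a point, $T_{n+1}$ is obtained from $T_n$ by attaching at most one arc at an endpoint, and the first point retractions $r_n\colon X\to T_n$ converge uniformly to the identity. One has $r_n\circ r_{n+1}=r_n$.
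\item[C2] (\cite[Chapter V]{Na92}) A continuum which is not locally connected contains a non-degenerate continuum $Z$ which is the Hausdorff limit of subcontinua disjoint from $Z$.
\item[C3] (\cite{Bi51}) A hereditarily decomposable and hereditarily unicoherent continuum which contains no triod is arc-like.
\item[C4] (\cite{Co70}) Dendroids are tree-like. In particular, a dendroid in the plane is non-separating.
\end{itemize}

\subsection{Degree modulo two}

All degrees are taken in $\Z/2$. Let $O$ be a relatively compact open subset of a $3$-manifold $M$, let $f$ be a continuous map from $\overline O$ to a $3$-manifold, and let $y\notin f(\partial O)$. Then $\deg(f,O,y)$ is defined and is additive in $O$. It is homotopy invariant even if the domain varies: if $\mathcal O\subset M\times[0,1]$ is open and relatively compact, and $f$ is continuous on $\overline{\mathcal O}$ and omits $y$ on $\overline{\mathcal O}\setminus\mathcal O$, then the degree on the slice $\mathcal O_s$ does not depend on $s$.

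The next lemma is a standard variant of Borsuk's theorem. We include a proof.

\begin{lem}\label{lem:parity}
Let $\tau$ act on $\R\times\CC$ by $\tau(x,w)=(-x,iw)$. Let $\Omega\subset\R\times\CC$ be a bounded invariant open set containing $0$. If a continuous map $\Psi\colon\overline\Omega\to\R\times\CC$ commutes with $\tau$ and does not vanish on $\partial\Omega$, then $\deg(\Psi,\Omega,0)=1$.
\end{lem}

\begin{proof}
By approximation and averaging we may take $\Psi=(\Psi_1,\Psi_2)$ polynomial. As $\Psi$ commutes with $\tau^2$, the function $\Psi_1$ is even in $w$ and $\Psi_2$ is odd in $w$. The function $\psi(x)=\Psi_1(x,0)$ is odd, and it does not vanish on the boundary of the symmetric set $\Omega_0=\{x;\ (x,0)\in\Omega\}$. It has opposite signs at the two ends of the component of $\Omega_0$ containing $0$, and the other components are exchanged in pairs by $x\mapsto -x$. Hence, for almost every small $a\in\R$, the zeros of $\psi+a$ in $\Omega_0$ are simple and odd in number.

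Consider $\Psi+(a,bw)$ with $(a,b)\in\R\times\CC$ small. At a point $(x,0)$ its differential is block diagonal, with blocks $\psi'(x)$ and $D_w\Psi_2+b$. At a point with $w\neq0$ its dependence on $(a,b)$ is submersive. By Sard's theorem, $0$ is therefore a regular value for almost every $(a,b)$. The zeros with $w\ne0$ are exchanged in pairs by $\tau^2$, and those with $w=0$ are odd in number.
\end{proof}

\section{Existence of inscribed squares}

Here we prove the existence theorem. We first describe squares as the zeros of an equivariant linear map, and examine this map on a grid.

\subsection{The test map}

Define $\Phi=(\Phi_1,\Phi_2)\colon\CC^4\to\CC^2$ by
\[
\Phi(z)=(z_1-z_2+z_3-z_4,\ z_1+iz_2-z_3-iz_4).
\]
Its kernel consists of the quadruples $z_k=u+i^kv$. So $\Phi(z)=0$ if and only if the $z_k$ are all equal or form a square in counterclockwise order. We set
\[
\tau(z_1,z_2,z_3,z_4)=(z_4,z_1,z_2,z_3),\qquad \tau(w_1,w_2)=(-w_1,iw_2).
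\]
Then
\begin{equation}\label{eq:Phi}
\Phi\circ\tau=\tau\circ\Phi,\qquad |\Phi(z)|\le 6\max_k|z_k|.
\end{equation}

For $\varepsilon>0$ let $G$ be the union of the lines $\varepsilon k+\R e^{i\pi/3}$ and $\varepsilon ke^{i\pi/3}+\R$, $k\in\Z$. We have $G=-G$, and the cells of $G$ are rhombi of diameter less than $2\varepsilon$. For $R>0$ set
\[
\Sigma_R=\{z\in G^4;\ \min_k|z_k|=0,\ \max_k|z_k|=R\}.
\]

\begin{lem}\label{lem:grid}
For every $R$ outside a countable set there is $\xi\in\CC$ with $|\xi|=1$ such that $\Phi(\Sigma_R)$ contains no non-zero real multiple of $(\xi,0)$.
\end{lem}

\begin{proof}
No line of $G$ is parallel to a line of $iG$. Hence $G\cap(iG+c)$ is locally finite for every $c\in\CC$. Take $R$ such that the circle $|z|=R$ misses $G\cap iG$. It suffices to show that $\Phi_2$ has finitely many zeros on $\Sigma_R$.

The circle meets $G$ in a finite set. So we may fix two indices $j,k$ and the values $z_j=0$ and $z_k\in G$ with $|z_k|=R$. Let $l,m$ be the other indices. If $l-m$ is odd, the equation $\Phi_2=0$ reads $z_l=\pm iz_m+c$, and it has finitely many solutions in a bounded part of $G^2$. If $l-m$ is even, it reads $z_l=z_m+c$ with $c=\pm iz_k\notin G$. In this case $G$ and $G+c$ have no line in common, and the conclusion is the same.
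\end{proof}

\subsection{The existence theorem}

Let $X\subset\CC$ be compact. We consider the following condition.

\begin{con}\label{con}
There are a non-separating compact set $Y\subset X$, a triod $(A,B,C;p,q,r)$ in $Y$, and continua $H_n\subset X$ such that:
\begin{itemize}
\item[(i)] each neighborhood of $Y$ contains $H_n$ for all large $n$;
\item[(ii)] $\dist(p,H_n)\to0$ and $\dist(q,H_n)\to0$;
\item[(iii)] $H_n$ is disjoint from $A\cup(B\cap C)$.
\end{itemize}
\end{con}

This condition is invariant under homeomorphisms of $X$ onto other plane sets. If $X$ itself is non-separating, one can take $Y=X$ and ignore (i).

\begin{teo}\label{th:exist}
If $X$ satisfies Condition \ref{con}, then $X$ contains a square. Consequently $X$ inscribes squares.
\end{teo}

\begin{proof}
Suppose that $X$ contains no square. Then $X$ has empty interior, and $\Phi$ vanishes on $X^4$ only along the diagonal. We may assume $p=0$. For $z\in\CC^4$ write $\diam z=\max|z_j-z_k|$.

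\medskip
\noindent\emph{Step 1: choice of the data.}
Take $\eta>0$ such that
\[
\dist(p,B\cup C),\quad \dist(q,A\cup C),\quad \dist(r,A\cup B)
\]
all exceed $5\eta$. By compactness there are $m>0$ and an open set $N_0\supset X$ such that
\begin{equation}\label{eq:gap}
|\Phi(z)|\ge m\qquad(z\in N_0^4,\ \diam z\ge\eta).
\end{equation}
Fix $0<\varepsilon<\min(\eta/10,m/18)$, and let $G$ be the corresponding grid. Choose $R\in(2\eta,3\eta)$ and $\xi$ as in Lemma \ref{lem:grid}.

In each open cell of $G$ choose a point outside $X$, and let $E$ be the set of these points. Radial projection from them retracts $\CC\setminus E$ onto $G$. We compose this retraction with a map $G\to G$ which collapses a small neighborhood of $0$ to $0$ and moves points by at most $\varepsilon$. We obtain a continuous map $\rho\colon\CC\setminus E\to G$ which vanishes near $0$ and satisfies
\begin{equation}\label{eq:rho}
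|\rho(z)-z|\le3\varepsilon.
\end{equation}
We also let $\rho$ act on quadruples, entry by entry.

Take an open neighborhood of $Y$ in $N_0\setminus E$ with simply connected components, and let $N$ be the component containing $A\cup B\cup C$. Let $D_p,D_q\subset N$ be open discs with centers $p,q$ and radii at most $\varepsilon$, such that $\rho=0$ on $D_p$. By (i) and (ii), some $H=H_n$ is contained in $N$ and meets both discs. By (iii), the sets $H$, $A\cup B$ and $A\cup C$ have no common point. Hence we can fix $0<\delta\le\varepsilon$ such that their $\delta$-neighborhoods lie in $N$ and $\Phi$ has no zero on
\begin{equation}\label{eq:prod}
\begin{aligned}
&H_\delta\times(A\cup B)_\delta\times(A\cup C)_\delta\times(A\cup B)_\delta,\\
&(A\cup B)_\delta\times H_\delta\times(A\cup C)_\delta\times(A\cup B)_\delta.
\end{aligned}
\end{equation}

Choose paths $\alpha,\beta\colon[0,1]\to N$ as follows. On $[0,\frac12]$ they coincide, and run in $A_\delta$ from $p$ to a point of $A\cap B\cap C$. On $[\frac12,1]$, the path $\alpha$ runs in $B_\delta$ to $q$, and $\beta$ runs in $C_\delta$ to $r$. Choose also a path $h_0$ in $H_\delta$ from $D_p$ to $D_q$. Since $N$ is simply connected, there is a homotopy $h_s$ of paths in $N$ with
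\[
h_1=\alpha,\qquad h_s(0)\in D_p,\qquad h_s(1)\in D_q\qquad(0\le s\le1).
\]
For $t\in[0,1]^4$ set
\begin{align*}
Z^1_s(t)&=(h_s(t_1),\alpha(t_2),\beta(t_3),\alpha(t_4)),\\
Z^2_s(t)&=(\alpha(t_1),h_s(t_2),\beta(t_3),\alpha(t_4)).
\end{align*}
For $s=1$ these are the same map, which we call $Z$. Let $S$ be the boundary of $[0,1]^4$.

\medskip
\noindent\emph{Step 2: modification of the test map.}
For $z\in N^4$ set $\mu(z)=\max_j|\rho(z_j)|$. Let $z=Z^k_s(t)$ with $t\in S$. We claim:
\begin{itemize}
\item[(a)] if some $t_j$ equals $1$, then $\diam z\ge\eta$ and $\mu(z)>4\eta$;
\item[(b)] if $\mu(z)\ge3\eta/2$, then $\diam z\ge\eta$.
\end{itemize}
If $t_3=1$, then $z_3=r$ and $z_4\in(A\cup B)_\delta$. If $t_j=1$ with $j\ne3$, then $z_j\in D_q$ and $z_3\in(A\cup C)_\delta$. Since $|q|,|r|>5\eta$, this gives (a). If $\diam z<\eta$, then by (a) some $t_j$ equals $0$. So $|z_j|\le\varepsilon$ and $\mu(z)<\eta+4\varepsilon<3\eta/2$. This gives (b). The choice of $\eta$ also shows:
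\begin{itemize}
\item[(c)] if $x\in[0,1]$ satisfies $|\rho(\alpha(x))|\le R$ or $|\rho(\beta(x))|\le R$, then $x<\frac12$, and hence $\alpha(x)=\beta(x)$.
\end{itemize}

Let $\chi\colon\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,3\eta/2]$ and to $1$ on $[2\eta,\infty)$. Define on $N^4$
\[
\widetilde\Phi=(1-\chi\circ\mu)\,\Phi+(\chi\circ\mu)\,\Phi\circ\rho .
\]
This map commutes with $\tau$, and $|\widetilde\Phi-\Phi|\le18\varepsilon<m$ by \eqref{eq:Phi} and \eqref{eq:rho}. By (b) and \eqref{eq:gap}, the map
\[
f^k_s=\frac{\widetilde\Phi\circ Z^k_s}{|\widetilde\Phi\circ Z^k_s|}
\]
is defined on the part of $S$ where $\mu\circ Z_s^k\ge3\eta/2$. It takes values in the unit sphere $S^3\subset\CC^2$.

For $s=0$ more is true. By \eqref{eq:prod}, $\Phi\circ Z_0^k$ has no zero on the whole cube. On $S$, the linear homotopy from $\Phi\circ Z_0^k$ to $\widetilde\Phi\circ Z_0^k$ has no zero either: it is stationary where $\mu\circ Z^k_0\le3\eta/2$, and elsewhere (b) applies. Therefore
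\begin{equation}\label{eq:null}
f^k_0\colon S\to S^3\ \text{ is defined everywhere and has degree }0.
\end{equation}

Set $e_1=(\xi,0)$ and $e_2=\tau e_1=-e_1$. Suppose that $t\in S$ and that $z=Z^k_s(t)$ satisfies $\mu(z)=R$. By (a) some $t_j$ equals $0$, so $\rho(z)\in\Sigma_R$. Moreover $\widetilde\Phi(z)=\Phi(\rho(z))\neq0$. Lemma \ref{lem:grid} gives
\begin{equation}\label{eq:front}
f^k_s(t)\notin\{e_1,e_2\}\qquad\text{if }\mu(Z^k_s(t))=R.
\end{equation}

\medskip
\noindent\emph{Step 3: cancellation of the small configurations.}
Let $U^k_s$ and $O^k_s$ be the open subsets of $S$ defined by $\mu\circ Z^k_s<R$ and by $\mu\circ Z^k_s>R$. By \eqref{eq:null} and \eqref{eq:front},
\begin{equation}\label{eq:sum}
\deg(f^k_0,U^k_0,e_k)+\deg(f^k_0,O^k_0,e_k)=0\qquad(k=1,2).
\end{equation}
By (c), replacing $\beta$ with $\alpha$ changes neither $U^k_s$ nor the restriction of $Z^k_s$ to its closure. Hence $U^2_0=\tau U^1_0$, and $f^2_0\circ\tau=\tau\circ f^1_0$ on the closure of $U^1_0$. So the first term of \eqref{eq:sum} is the same for $k=1$ and $k=2$.

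By \eqref{eq:front} and homotopy invariance, the second term can be computed at $s=1$. There the objects do not depend on $k$, and we denote them by $f$, $O$ and $U$. Adding the two equations \eqref{eq:sum}, we get
\begin{equation}\label{eq:even}
\deg(f,O,e_1)+\deg(f,O,e_2)=0.
\end{equation}

\medskip
\noindent\emph{Step 4: the contradiction.}
Define $\pi\colon\CC^2\to\R\times\CC$ by $\pi(w_1,w_2)=(\operatorname{Im}(\bar\xi w_1),w_2)$. Set $\Psi=\pi\circ\widetilde\Phi\circ Z$, which is defined on all of $S$. The zeros of $\pi$ on $S^3$ are $e_1$ and $e_2$, and $\pi|_{S^3}$ is a local diffeomorphism at both. On $\overline O$, the map $\Psi$ is a positive multiple of $\pi\circ f$. Thus \eqref{eq:even} says that $\deg(\Psi,O,0)=0$. A map from the closed manifold $S$ to $\R\times\CC$ has total degree $0$. Hence
\begin{equation}\label{eq:last}
\deg(\Psi,U,0)=0.
\end{equation}

By (c), the set $U$ is $\tau$-invariant and $\Psi$ commutes with $\tau$ on $\overline U$. Moreover $U$ contains $t=0$, and it is a bounded open subset of
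\[
P=\{t\in\R^4;\ \min_jt_j=0\}.
\]
The restriction of $\Phi$ to $\R^4$ maps onto $\R\times\CC$, and its kernel is the diagonal. So it induces an equivariant homeomorphism $P\to\R\times\CC$. Lemma \ref{lem:parity} now gives $\deg(\Psi,U,0)=1$, contrary to \eqref{eq:last}.
\end{proof}

\begin{es}\label{ex}
The following continua inscribe squares. The first two are non-separating and have empty interior.
\begin{enumerate}
\item (Comb) Let $X$ be the comb of the Introduction. Take
\[
A=\{0\}\times[0,1],\qquad B=[0,1]\times\{0\},\qquad C=[-1,0]\times\{0\},
\]
and let $p,q,r$ be their endpoints other than the origin. Let $H_n$ be the union of $\{1/n\}\times[0,1]$ and $[1/n,1]\times\{0\}$.
\item (Sine curve with a spike) Let $X$ be the union of $C=[-1,0]\times\{0\}$ and the closure of the graph of $\sin(1/x)$, $0<x\le1$. Take for $A$ and $B$ the two halves of the limit segment, and for $H_n$ successive arcs of the graph from a maximum to a minimum.
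\item (Warsaw circle) Close up the sine curve by an arc which ends at an interior point of the limit segment. The result contains a copy of the preceding example.
\end{enumerate}
\end{es}

\begin{oss}
Step 3 needs a symmetry which exchanges adjacent vertices. The proof therefore gives no rectangles other than squares.
\end{oss}

\section{Embeddings without squares}

We now construct embeddings which avoid squares. They are limits of modifications, each much thinner than the preceding one, and each modification is checked by rescaling.

\subsection{Limits}

Fix $K\ge1$. A \emph{$K$-rectangle} is a rectangle whose side ratio lies in $[1/K,K]$. A set is \emph{$K$-free} if it contains no $K$-rectangle. Thus $1$-free means without squares.

\begin{lem}\label{lem:baire}
Let $X$ be a compact metric space, and let $\mathcal F$ be a non-empty set of continuous maps $X\to\CC$ with $K$-free images. Suppose that, for every $\varepsilon>0$, the $\varepsilon$-maps in $\mathcal F$ are uniformly dense in $\mathcal F$. Then $X$ has an embedding in $\CC$ with $K$-free image.
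\end{lem}

\begin{proof}
In the complete space $\overline{\mathcal F}$, consider the $1/n$-maps whose images contain no $K$-rectangle of diameter at least $1/n$. They form an open set by compactness, and a dense set by hypothesis. By Baire's theorem some map belongs to all these sets.
\end{proof}

We shall use the following remark repeatedly. Let $Q_n\subset Z_n$ be $K$-rectangles, let $d_n=\diam Q_n$, and let $v_n\in Q_n$. After passing to a subsequence, $(Q_n-v_n)/d_n$ converges to a $K$-rectangle. It is contained in the upper limit of the sets $(Z_n-v_n)/d_n$, which we call the \emph{rescaled limit}. If the $Z_n$ eventually lie in every neighborhood of a compact $K$-free set, then $d_n\to0$.

\subsection{Geometry of the models}

\begin{lem}\label{lem:cone}
The union of two rays with the same origin contains no rectangle. Neither does the union of a line and a ray issuing from it.
\end{lem}

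\begin{proof}
No three vertices of a rectangle are collinear. So the two pieces lie on distinct lines and contain complementary pairs of vertices. These pairs cannot span opposite sides, because the lines meet. They cannot span the diagonals, because the lines meet at the origin of a ray.
\end{proof}

Fix $0<c<1/K$. In coordinates $(x,y)$, let $\ell$ be the line $x=-cy$, and set
\begin{align*}
M_0&=\{y=0\}\cup\{y=1\},\\
M_1&=\{y=0\}\cup\{y=1,\ x\le-c\}\cup(\ell\cap\{0\le y\le1\}),\\
M_2&=\{y=0\}\cup\{y=1,\ x\le-c\}\cup(\ell\cap\{y\ge1\}).
\end{align*}

\begin{lem}\label{lem:model}
A $K$-rectangle contained in one of $M_0,M_1,M_2$ has one side on $\{y=0\}$ and the opposite side on $\{y=1\}$. In the cases of $M_1$ and $M_2$, the origin is not one of its vertices.
\end{lem}

\begin{proof}
Call a vertex exceptional if its height $y$ is neither $0$ nor $1$. Exceptional vertices lie on $\ell$, so there are at most two. The sum of the heights is the same for both diagonals. If no vertex is exceptional, the first assertion follows. So does the second, because the vertices then satisfy $x\le-c$. In every other case we show that the side ratio is at most $c$.

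Suppose that one vertex is exceptional. Its height must be $2$, so it is $(-2c,2)$. Its neighbors are $(-2c+t,1)$ and $(-2c+t',1)$ with $t,t'\le c$. The right angle gives $tt'=-1$. If $t$ is the positive one, the side ratio is $t\le c$.

Suppose that two opposite vertices are exceptional. The center then has height in $(0,1)$ for $M_1$, and greater than $1$ for $M_2$. So we are in $M_1$, and the other two vertices have heights $0$ and $1$. The diagonals have length at most $\sqrt{1+c^2}$. Hence both make an angle at most $\arctan c$ with the vertical, and the side ratio is at most $c$.

Suppose that two adjacent vertices are exceptional. The other two are $(x,0)$ and $(x-c,1)$ with $x<0$. Their orthogonal projections on $\ell$ have heights $h=c|x|/(1+c^2)$ and $h+1$. So we are in $M_2$, and $h>1$. The side ratio is $(1+c^2)/|x|=c/h<c$.
\end{proof}

A \emph{smooth arc} is the image of a $C^\infty$ embedding of a compact interval. Let $\Gamma$ be a smooth arc with arc length parametrization $\gamma\colon[0,L]\to\CC$, extended slightly past its ends. Near $\Gamma$ we use the coordinates $(s,y)\mapsto\gamma(s)+iy\gamma'(s)$, and we call $y$ the \emph{height}.

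\begin{lem}\label{lem:height}
If a $K$-rectangle of small diameter $d$ has two adjacent vertices on $\Gamma$, then the heights of the other two differ by $O(d^3)$.
\end{lem}

\begin{proof}
Let the two vertices be $\gamma(s_0\pm e)$, where $e$ is comparable to $d$. Use the Frenet coordinates $(x_1,x_2)$ at $\gamma(s_0)$, and let $\kappa$ be the curvature there. The two vertices are $(\pm e,\kappa e^2/2)+O(d^3)$. The reflection in their perpendicular bisector exchanges the other two vertices. At distance $O(d)$ from the origin, it differs from $(x_1,x_2)\mapsto(-x_1,x_2)$ by $O(d^3)$. In the same region $y=x_2-\kappa x_1^2/2+O(d^3)$, and the lemma follows.
\end{proof}

\subsection{Folding an arc}

Let $\mathcal A_0$ be the set of homeomorphisms from $[0,1]$ onto $K$-free smooth arcs, and let $\mathcal A$ be its uniform closure.

\begin{lem}\label{lem:smooth}
A homeomorphism from $[0,1]$ onto a $K$-free piecewise smooth arc without cusps belongs to $\mathcal A$.
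\end{lem}

\begin{proof}
We remove the corners one at a time. Near a corner, placed at $0$, the arc consists of two branches $r\mapsto re^{i\varphi_j(r)}$, where the $\varphi_j$ are smooth up to $r=0$ and $0<\varphi_2-\varphi_1<2\pi$. Set $b_1=\varphi_1(0)$ and $b_2=b_1+\pi$. Take a smooth function $\lambda\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Replace $\varphi_j$ by
\[
\varphi_{j,n}=(1-\lambda_n)\varphi_j+\lambda_nb_j,\qquad \lambda_n(r)=\lambda(-n^{-1}\log r).
\]
The new arc is straight near $0$ and unchanged for $r\ge e^{-n}$. The difference $\varphi_{2,n}-\varphi_{1,n}$ stays in a compact subset of $(0,2\pi)$, and $r\varphi_{j,n}'(r)=O(r+1/n)$.

Suppose that the new arc contains a $K$-rectangle $Q_n$ for infinitely many $n$. Then $\diam Q_n\to0$, and $Q_n$ meets the modified part. Hence $r_n=\max_{z\in Q_n}|z|\to0$. After dilation by $1/r_n$, a subsequence of the arcs converges to two distinct rays, in the $C^1$ sense on each annulus about $0$. So the rescaled limit lies in two rays with the same origin or, if $\diam Q_n/r_n\to0$, in a line. This contradicts Lemma \ref{lem:cone}.
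\end{proof}

A \emph{fold} is a continuous map $f\colon[0,1]\to[0,1]$ which fixes $0$ and $1$, and which is strictly increasing, strictly decreasing and strictly increasing on three consecutive intervals.

\begin{prop}\label{prop:fold}
If $g\in\mathcal A_0$ and $f$ is a fold, then $g\circ f\in\mathcal A$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the image of $g$, with coordinates $(s,y)$ as above. Along $g\circ f$ the coordinate $s$ runs from $0$ to some $b$, back to some $a$, and then to $L$. By approximation we may assume $0<a<b<L$. Polygonal lines will be understood in the coordinates $(s,y)$. For $0<u\ll w\ll1$, let $J_w$ and $J_{w,u}$ be those with the successive vertices
\begin{align*}
J_w&\colon\quad (0,2w),\ (b-cw,w),\ (b,0),\\
J_{w,u}&\colon\quad (0,2w),\ (b-cw,w),\ (b-cu,u),\ (a+cu/2,u/2),\ (a,0).
\end{align*}
The height decreases strictly along both. We claim that $\Gamma\cup J_w$ is $K$-free for all small $w$, and that for each such $w$ the set $\Gamma\cup J_{w,u}$ is $K$-free for all small $u$.

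We prove the two claims together. Let $(J,\sigma)$ stand for $(J_w,w)$ in the first case, and for $(J_{w,u},u)$, with $w$ fixed, in the second. Suppose that there are $K$-rectangles $Q\subset\Gamma\cup J$ along a sequence $\sigma\to0$. The set $\Gamma\cup J$ lies within $O(\sigma)$ of a fixed $K$-free set, namely $\Gamma$ in the first case and $\Gamma\cup J_w$ in the second. Hence $d=\diam Q\to0$. Some vertex of $Q$ is outside that fixed set, and so has height $O(\sigma)$. Along $\Gamma$ the differential of the coordinate map is an isometry, so rescaled limits can be computed in the coordinates $(s,y)$. We may assume that $d/\sigma$ converges in $[0,\infty]$.

If $d/\sigma\to\infty$, the rescaled limit lies in a line, or in the union of a line and a ray issuing from it. If $d/\sigma\to0$, it lies in such a set or in two rays with the same origin. Lemma \ref{lem:cone} excludes both cases.

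Suppose that $d/\sigma$ has a finite positive limit. Then the rescaled limit lies in a similar copy of one of the models. The model is $M_1$ if $Q$ stays within $O(\sigma)$ of the point where $J$ meets $\Gamma$. It is $M_2$ if, in the second case, $Q$ stays within $O(\sigma)$ of $(b,0)$. Otherwise it is $M_0$. By Lemma \ref{lem:model}, for small $\sigma$ two adjacent vertices of $Q$ lie on $\Gamma$ and the other two lie on $J$. By Lemma \ref{lem:height}, the heights of the latter differ by $O(\sigma^3)$. On the other hand, the height is monotone along $J$, and every edge of $J$ has slope at least $\sigma/(2L)$ in absolute value. The distance between these two vertices is comparable to $\sigma$. So their heights differ by at least a positive multiple of $\sigma^2$. This contradiction proves the claims.

Now follow $J_{w,u}$, and then follow $\Gamma$ from $(a,0)$ to $(L,0)$. This is a $K$-free piecewise smooth arc without cusps. For small $w$ it has a parametrization as close to $g\circ f$ as we wish. Lemma \ref{lem:smooth} completes the proof.
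\end{proof}

\begin{cor}\label{cor:all}
If $g\in\mathcal A_0$ and $f\colon[0,1]\to[0,1]$ is continuous, then $g\circ f\in\mathcal A$.
\end{cor}

\begin{proof}
Let $\mathcal S$ be the set of $f$ for which this holds for every $g\in\mathcal A_0$. It then holds for every $g\in\mathcal A$, so $\mathcal S$ is closed under composition and under uniform limits. It contains the injective maps and the folds. It remains to treat a piecewise linear map $f$ which is constant on no interval. We use induction on the number of laps, that is, of maximal intervals of monotonicity. Suppose that there are at least two, and choose one whose image is shortest. Its image is contained in that of each neighboring lap.

If it has two neighbors, let $I$ be the union of the three laps. Let $f_1$ be the continuous map which is affine on $I$ and equal to $f$ elsewhere. Let $f_2$ be $(f_1|_I)^{-1}\circ f$ on $I$ and the identity elsewhere. Then $f=f_1\circ f_2$, the map $f_2$ is a fold, and $f_1$ has fewer laps than $f$.

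If it is the first lap $[0,t_1]$, let $I$ be the second lap. Let $f_2$ be $(f|_I)^{-1}\circ f$ on $[0,t_1]$ and the identity on $[t_1,1]$. Then $f=f|_{[t_1,1]}\circ f_2$, and the first factor has fewer laps. Up to affine changes of variable, $f_2$ is the restriction of a fold to its last two laps, so it belongs to $\mathcal S$. The last lap is treated symmetrically.
\end{proof}

\begin{teo}\label{th:arclike}
For every $K\ge1$, every arc-like continuum has an embedding in the plane whose image is $K$-free.
\end{teo}

\begin{proof}
Let $X$ be a non-degenerate arc-like continuum. We apply Lemma \ref{lem:baire} to the maps $g\circ\phi$, where $g\in\mathcal A_0$ and $\phi\colon X\to[0,1]$ is continuous. Fix such a map and $\varepsilon,\delta>0$. Take a surjective $\varepsilon$-map $\phi'\colon X\to[0,1]$ whose fibers are so small that $\phi$ varies by less than $\delta$ on each. By compactness, $\phi$ varies by less than $\delta$ on the preimage of every sufficiently short interval. Linear interpolation on a fine partition therefore gives a continuous $f\colon[0,1]\to[0,1]$ with $|f\circ\phi'-\phi|\le\delta$. By Corollary \ref{cor:all}, some $g'\in\mathcal A_0$ is within $\delta$ of $g\circ f$. Then $g'\circ\phi'$ is an $\varepsilon$-map, and it tends to $g\circ\phi$ as $\delta\to0$.
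\end{proof}

\subsection{Dendrites}

For dendrites it is enough to attach short segments in suitable directions. The identity of $2$-forms in the next proof is the infinitesimal form of Tao's area identity \cite{Ta17}.

\begin{lem}\label{lem:ray}
Let $V$ be a finite union of rays from $0$ which contains no square. For all but finitely many rays $R$ from $0$, the set $V\cup R$ contains no square.
\end{lem}

\begin{proof}
A square in $V\cup R$ has one or two vertices on $R\setminus\{0\}$. Suppose that it has one, and write it as $z_k=u+i^kv$ with $z_4\in R\setminus\{0\}$. Then $z_1,z_2,z_3$ lie on lines spanned by rays of $V$. For each choice of these lines, this condition defines a real linear subspace $W$ of the $(u,v)$-space. We have
\[
\sum_{k=1}^4(-1)^k\,dz_k\wedge d\bar z_k=0,
\]
and the first three terms vanish on $W$. So $z_4(W)$ lies in a line, which leaves at most two choices for $R$.

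Suppose that the square has two vertices on $R\setminus\{0\}$. Let $\varphi$ be the argument of $R$, and let $\theta,\theta'$ be the arguments of the rays of $V$ which carry the other two vertices. If the vertices on $R$ are opposite, then $2\varphi\equiv\theta+\theta'$ modulo $2\pi$. If they are adjacent, then $\cot(\theta-\varphi)-\cot(\theta'-\varphi)=\pm1$. Each of these equations has finitely many solutions $\varphi$ modulo $2\pi$.
\end{proof}

\begin{teo}\label{th:dendrite}
Every dendrite has an embedding in the plane whose image contains no square.
\end{teo}

\begin{proof}
We use the notation of C1. Let $\mathcal F$ be the set of maps $g\circ r_n$, where $g$ embeds $T_n$ onto a point or a finite union of segments containing no square. Fix such a $g$. Let $v$ be the image of the point at which the next arc is attached. Near $v$, the set $g(T_n)$ coincides with a cone $V$ which contains no square. By Lemma \ref{lem:ray} there is a ray $R\not\subset V$ from $v$ such that $V\cup R$ contains no square. Extend $g$ to $g'$ on $T_{n+1}$ by mapping the new arc onto the initial segment of $R$ of length $\delta$.

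A square in $g'(T_{n+1})$ would have a vertex on this segment, and its diameter would tend to $0$ with $\delta$. For small $\delta$ it would then lie in $V\cup R$, which is impossible. So for small $\delta$ the map $g'\circ r_{n+1}$ belongs to $\mathcal F$, and it is within $\delta$ of $g\circ r_n$. Since $r_m$ is an $\varepsilon$-map for large $m$, repeating this step verifies the hypothesis of Lemma \ref{lem:baire} with $K=1$.
\end{proof}

\section{Applications to the classification of continua}

We finally combine Sections 2 and 3. All continua here are assumed to be embeddable in the plane.

By Theorem \ref{th:arclike}, the pseudo-arc, the Knaster continua and the sine curve do not inscribe squares. By Example \ref{ex}, attaching one spike to the sine curve changes the answer. For locally connected continua, Theorem \ref{th:dendrite} reduces the whole question to the circle.

\begin{cor}
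A locally connected continuum which inscribes squares contains a simple closed curve. Hence Toeplitz's conjecture is equivalent to the statement that the locally connected plane continua which do not inscribe squares are exactly the dendrites.
\end{cor}

In the next two classes the answer is unconditional. A \emph{ramification point} of a dendroid is the common endpoint of three arcs which are otherwise disjoint.

\begin{teo}
Let $X$ be a dendroid in which every arc contains a ramification point. Then $X$ inscribes squares if and only if it is not locally connected.
\end{teo}

\begin{proof}
If $X$ is locally connected, Theorem \ref{th:dendrite} applies. Otherwise C2 gives a non-degenerate subcontinuum $Z$ which is the limit of subcontinua $H_n$ disjoint from $Z$. Take an arc in $Z$ with endpoints $p,q$, and a ramification point $o$ of $X$ in its interior. Let $A$ and $B$ be the subarcs from $o$ to $p$ and to $q$. Two arcs in a dendroid have connected intersection. Hence one of the three arcs at $o$, say $C$, meets $A\cup B$ only at $o$. By C4, Condition \ref{con} holds with $Y=X$.
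\end{proof}

\begin{teo}
Let $X$ be a compactification of the ray $[0,\infty)$ whose remainder $Y$ is non-separating and hereditarily decomposable. Then the following conditions are equivalent:
\begin{enumerate}
\item $X$ inscribes squares.
\item $Y$ is not arc-like.
\item $Y$ contains a triod.
\end{enumerate}
\end{teo}

\begin{proof}
3.\ $\Rightarrow$ 1. Choose for $H_n$ an arc of $[n,\infty)$ whose ends are within $1/n$ of $p$ and of $q$. Then Theorem \ref{th:exist} applies.

2.\ $\Rightarrow$ 3. Being hereditarily decomposable, $Y$ has empty interior. Its complement is therefore connected and dense, and so every subcontinuum of $Y$ is non-separating. Hence $Y$ is hereditarily unicoherent, and C3 applies.

1.\ $\Rightarrow$ 2. Suppose that $Y$ is arc-like. By Theorem \ref{th:arclike} it suffices to show that $X$ is arc-like. Extend an $\varepsilon$-map $\phi\colon Y\to[0,1]$ continuously to $X$. By compactness it is an $\varepsilon$-map on $Y\cup[t_0,\infty)$ for some $t_0$. Choose $t>t_0$ with $\phi(t)$ close to the maximum of $\phi$ on $Y$, and $t$ large. Then $\min(\phi,\phi(t))$ is uniformly close to $\phi$ on $Y\cup[t,\infty)$, so it is still an $\varepsilon$-map there. Extend it by mapping $[0,t]$ homeomorphically onto $[\phi(t),2]$. This gives an $\varepsilon$-map from $X$ to an interval.
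\end{proof}

For indecomposable continua, the approximating continua are always available.

\begin{teo}
A non-separating indecomposable continuum which contains a triod inscribes squares.
\end{teo}

\begin{proof}
The union $A\cup B\cup C$ is decomposable, so it is a proper subcontinuum of $X$ and lies in one composant. Any other composant is dense and disjoint from it, and any two of its points lie in a continuum contained in that composant. Thus Condition \ref{con} holds with $Y=X$.
\end{proof}

\end{document}
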